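\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Stable Cubic Fixed Points in $6-\epsilon$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $O(N)$ model with interactions $\sigma\phi^i\phi^i$ and $\sigma^3$ has a real IR stable fixed point in $d=6-\eps$ for $N\geq 1039$. Its stability is limited to the two $O(N)$ invariant couplings. We show that adding an interaction $d_{ijk}\phi^i\phi^j\phi^k$ improves both the range of $N$ and the stability. With $SO(6)\times S_{23}$ symmetry there is a real IR stable fixed point at $N=330$, and we prove that no fixed point of this type exists for $N<325$. When $d_{ijk}$ is the structure tensor of the Griess algebra, we find a real fixed point that is stable against \emph{all} cubic perturbations, so that its Monster symmetry is emergent. Conversely, every real fixed point with this property contains a singlet $\sigma$ with a positive definite coupling matrix, and has at least $326$ fields.
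\end{abstract}

\tableofcontents

\section{Introduction and Summary}

The long distance behavior of a critical system is governed by an IR stable fixed point of the Renormalization Group (RG). Stability depends on which perturbations are admitted. Usually a symmetry is imposed, and only the invariant couplings are examined. A stronger requirement is stability against all the classically marginal couplings, in which case the symmetry of the fixed point emerges in the IR without being imposed. For the quartic theories in $d=4-\eps$ \cite{WF}, much is known about both notions \cite{Michel,RS}.

Near six dimensions the marginal interactions are cubic. For one field the fixed point has imaginary coupling \cite{Fisher}. Fei, Giombi and Klebanov \cite{FGK} found that $N$ fields $\phi^i$ and a singlet $\sigma$, with interactions $\frac{g_1}{2}\sigma\phi^i\phi^i+\frac{g_2}{6}\sigma^3$, have a real IR stable fixed point if $N\geq 1039$. They identified it with the critical $O(N)$ model, with $\sigma$ as the Hubbard-Stratonovich field. The calculation has been carried to three, four and five loops \cite{FGKT,Gracey,KP,BGKS}, and the instanton corrections have been studied \cite{GHKPT}. Higher loops shift the critical value of $N$ at finite $\eps$, but not its limit as $\eps\to0$.

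Other real fixed points are known, including those of the $O(2)$ and $O(3)$ tensor models \cite{HJ} and of the $F_4$ family \cite{PRS}. These have few fields, but no singlet $\sigma$. Osborn and Stergiou \cite{OS} analyzed the general two-field theory and several symmetry breaking deformations of the $O(N)$ model. Codello, Safari, Vacca and Zanusso \cite{CSVZ} surveyed the three-field theories. We are not aware of a real cubic fixed point in the literature that is stable against all cubic perturbations. The $O(N)$ fixed point is not, since $\phi^i\phi^j\phi^k$ is relevant there.

In this paper we turn on one such operator and study
\begin{equation}
{\cal L}=\frac12(\partial_\mu\phi^i)^2+\frac12(\partial_\mu\sigma)^2+\frac{g_1}{2}\sigma\phi^i\phi^i+\frac{g_2}{6}\sigma^3+\frac{g_3}{6}d_{ijk}\phi^i\phi^j\phi^k\ ,
\label{model}
\end{equation}
where $d_{ijk}$ is invariant under a subgroup $H\subset O(N)$. In Sections \ref{sec:fp} and \ref{sec:finite} we solve its one-loop fixed point equations. We find a real IR stable fixed point, with $g_1$ and $g_2$ positive as in \cite{FGK}, already at $N=330$. The price is the smaller symmetry group; the threshold of the $O(N)$ symmetric theory itself is unchanged.

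Our main result, derived in Section \ref{sec:full}, is that real fixed points stable against every cubic perturbation exist. We give a sufficient condition in terms of two numbers attached to $d_{ijk}$. Using Norton's trace formulae \cite{Norton,Matsuo}, we show that the $196883$-dimensional representation of the Monster group satisfies it.

In Section \ref{sec:bound} we prove a converse for arbitrary real cubic theories, with no symmetry assumed. A fixed point that has no relevant cubic coupling, and is not a sum of decoupled theories, must contain a field $\sigma$ whose coupling matrix $g_{\sigma IJ}$ is positive definite. The Hubbard-Stratonovich field of \cite{FGK} is therefore necessary for full stability. We also show that any real fixed point with such a field has at least $325$ further fields. Hence the least $N$ for which a stable fixed point of this type exists satisfies
\begin{equation}
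325\leq N_{\rm min}\leq 330\ .
\label{window}
\end{equation}

All our statements concern the $\eps$ expansion at small $\eps$, with linear and mass terms tuned to zero. The fixed points we construct persist to all orders in this expansion. We make no claim about $d=5$, or about non-perturbative effects.

\section{Review of one-loop results for cubic theories}
\label{sec:review}

Consider $n$ real massless scalars with interaction $\frac16 g_{IJL}\Phi^I\Phi^J\Phi^L$, and absorb a factor $(4\pi)^{3/2}$ into the real symmetric tensor $g$. We write $g_I$ for the matrix $(g_I)_{JL}=g_{IJL}$, and $g_v=v^Ig_I$. Inner products $\langle\,,\rangle$ and norms $|\cdot|$ of tensors are given by full contraction. At one loop \cite{BKM,OS},
\begin{align}
\gamma_{IJ}&=\tfrac1{12}\tr(g_Ig_J)\ ,\nonumber\\
\beta_{IJL}&=-\tfrac{\eps}{2}g_{IJL}+\gamma_{IE}\,g_{EJL}+\gamma_{JE}\,g_{IEL}+\gamma_{LE}\,g_{IJE}-\tr(g_Ig_Jg_L)\ .
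\label{beta}
\end{align}
The beta function is the gradient of
\begin{equation}
A=-\tfrac{\eps}{4}|g|^2+9\tr\gamma^2-\tfrac14\, g_{IJL}\tr(g_Ig_Jg_L)\ ,
\end{equation}
so the stability matrix $\partial\beta/\partial g$ is the Hessian of $A$. Differentiating twice along a symmetric tensor $t$, we obtain its quadratic form
\begin{equation}
Q(t)=\big\langle t,\big(-\tfrac{\eps}{2}+\gamma_1+\gamma_2+\gamma_3-\K_{12}-\K_{13}-\K_{23}\big)t\big\rangle+\tfrac12|Z|^2\ .
\label{Q}
\end{equation}
Here the subscripts specify the indices of $t$ on which an operator acts, and
\begin{equation}
\K(B)=\sum_E g_EBg_E\ ,\qquad Z_{IJ}=\tfrac12\big[\tr(g_It_J)+\tr(g_Jt_I)\big]\ .
\end{equation}

At a fixed point, the perturbations generated by $O(n)$ rotations of the fields are zero modes of the Hessian. They do not change the theory. We call a fixed point \emph{IR stable} if $Q$ is positive definite on the couplings allowed by the imposed symmetry. We call it \emph{fully stable} if $Q\geq0$ on all cubic couplings and the rotations are the only zero modes. In the $O(N)$ model, a traceless $\phi\phi\phi$ perturbation gives $Q=-\frac12(\eps+5g_1^2)|t|^2$, so the fixed point of \cite{FGK} is not fully stable.

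Higher loops preserve both properties. With $g=\sqrt\eps\,\hat g$, the full beta function is $\eps^{3/2}\big(\beta^{(1)}(\hat g)+\eps\beta^{(2)}(\hat g)+\ldots\big)$, and its coefficients are real. If the one-loop Jacobian on the invariant couplings is invertible, the fixed point equation has a unique real solution order by order in $\eps$. Positive one-loop eigenvalues receive only higher order corrections. The rotations remain exact zero modes by $O(n)$ covariance, so at a fully stable point there are no undecided directions.

\section{The IR fixed point of the three-coupling theory}
\label{sec:fp}

Let $\phi^i$ transform in a non-trivial, absolutely irreducible real representation of $H$ that has exactly one invariant symmetric three-tensor. Then (\ref{model}) contains all the $H$ invariant cubic couplings. The tensor is traceless, and we can normalize it so that
\begin{equation}
\tr(d_id_j)=\delta_{ij}\ ,\qquad \tr(d_id_jd_k)=r\,d_{ijk}\ .
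\label{rdef}
\end{equation}
The number $r$ is the standard one-loop invariant of a cubic theory \cite{BKM}. From (\ref{beta}) we get $\gamma_\phi=(2g_1^2+g_3^2)/12$, $\gamma_\sigma=(Ng_1^2+g_2^2)/12$, and
\begin{align}
\beta_1&=g_1\big(-\tfrac\eps2+\gamma_\sigma+2\gamma_\phi-g_1^2-g_1g_2-g_3^2\big)\ ,\nonumber\\
\beta_2&=g_2\big(-\tfrac\eps2+3\gamma_\sigma\big)-Ng_1^3-g_2^3\ ,\label{beta3}\\
\beta_3&=g_3\big(-\tfrac\eps2+3\gamma_\phi-3g_1^2-rg_3^2\big)\ .\nonumber
\end{align}
A real solution with $g_3\neq0$ requires $r<1/4$, which we assume from now on. Then $\beta_3=0$ gives
\begin{equation}
g_3^2=a\,(2\eps+10g_1^2)\ ,\qquad a\equiv\frac1{1-4r}>0\ .
\label{g3}
\end{equation}
We look for solutions with $g_1\neq0$, which forces $g_2\neq0$, and define
\begin{equation}
x=\frac{g_2}{g_1}\ ,\qquad e=\frac{\eps}{2g_1^2}\ .
\end{equation}
After substituting (\ref{g3}), the other two beta functions become
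\begin{equation}
\tilde\beta_1=\big(1+\tfrac{10a}{3}\big)g_1\big(g_1^2e_1(x)-\tfrac\eps2\big)\ ,\qquad
\tilde\beta_2=g_2\big(g_1^2e_2(x)-\tfrac\eps2\big)\ ,
\label{reduced}
\end{equation}
where
\begin{equation}
e_1(x)=\frac{N-8-100a-x(12-x)}{12+40a}\ ,\qquad e_2(x)=\frac N4-\frac Nx-\frac{3x^2}{4}\ .
\end{equation}
The fixed points obey $e=e_1(x)=e_2(x)$. Thus $x$ is a root of $P=(6+20a)\,x\,(e_1-e_2)$, which is the cubic
\begin{equation}
P(x)=(5+15a)x^3-6x^2-\big[(1+5a)N+4+50a\big]x+(6+20a)N\ .
\label{P}
\end{equation}
The couplings are real precisely when $x$ is real and $e_1(x)>0$.

There are two checks on (\ref{P}). Setting $a=0$ removes $g_3$, and we recover the cubic equation of \cite{FGK}, written there in the variable $1/(x-6)$. For $N=2$ and $r=0$ there is a root $x=13/10$, which is the ratio of couplings at the imaginary $S_3$ symmetric fixed point of \cite{CSVZ}.

Now let us examine stability. The Jacobian of (\ref{beta3}) is symmetric in the metric $\mathrm{diag}(3N,1,N)$, and $\partial\beta_3/\partial g_3=g_3^2/(2a)$ is positive. It is therefore positive definite if and only if its Schur complement is. The latter is the Jacobian $\tilde J$ of (\ref{reduced}). By homogeneity, $\tilde J$ maps $(g_1,g_2)$ to $\eps\big((1+\frac{10a}{3})g_1,\,g_2\big)$, so it has at least one positive eigenvalue. Differentiating in the variables $(g_1,x)$, we find
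\begin{equation}
\det\tilde J=2\big(1+\tfrac{10a}{3}\big)g_1^4\,e\,x\,(e_2'-e_1')=-\tfrac13\,g_1^4\,e\,P'(x)\ .
\end{equation}
We conclude that \emph{a root of $P$ gives a real IR stable fixed point if and only if}
\begin{equation}
e_1(x)>0\ ,\qquad P'(x)<0\ .
\label{criterion}
\end{equation}
A cubic with positive leading coefficient has at most one root with $P'<0$. This fixed point is therefore unique up to the sign changes of $\sigma$ and $\phi^i$.

\section{Analysis of fixed points at finite $N$}
\label{sec:finite}

We have $P(0)>0$ and $P(6)=840+2940a-10aN$. If $P(6)<0$, then $P$ has three simple real roots, and the middle one lies in $(0,6)$ and has $P'<0$. Since $x(12-x)\leq36$, both conditions (\ref{criterion}) hold whenever
\begin{equation}
N>294+\frac{84}{a}\qquad\text{and}\qquad N>44+100a\ .
\label{sufficient}
\end{equation}
Because $x>0$, we may take $g_1$ and $g_2$ positive. The two bounds cross at $a=14/5$ and $N=324$. It remains to find tensors $d_{ijk}$ close to this corner.

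By (\ref{rdef}), the invariant $r$ is multiplicative under tensor products. We use two factors. The first is the Potts tensor $\sum_{\alpha=1}^q u^\alpha_iu^\alpha_ju^\alpha_k$ on $\mathbb R^{q-1}$, where $u^\alpha\cdot u^\beta=\delta^{\alpha\beta}-1/q$ and $\sum_\alpha u^\alpha=0$. Before normalization, the two traces in (\ref{rdef}) have coefficients $1-2/q$ and $1-3/q$. Hence $r=(q-3)/(q-2)$.

The second is the Pfaffian of an antisymmetric $6\times6$ matrix. The index $i$ now labels the $15$ pairs from $\{1,\ldots,6\}$, and the tensor equals $\pm1$ on three disjoint pairs and vanishes otherwise. Each pair lies in three perfect matchings, so the first trace is $6\delta_{ij}$. In the triangle with external pairs $12,34,56$, the internal pairs are forced to be $56,12,34$. The second trace therefore has coefficient $1$, and $r=1/6$.

Take the product with $q=23$. This is a theory of $23$ antisymmetric matrices $B_\alpha$ subject to $\sum_\alpha B_\alpha=0$, with
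\begin{equation}
d_{ijk}\phi^i\phi^j\phi^k\propto\sum_{\alpha=1}^{23}\mathrm{Pf}\,B_\alpha\ ,\qquad H=SO(6)\times S_{23}\ .
\end{equation}
The triple tensor product of the standard representation of $S_{23}$ contains a single invariant, which is symmetric. The Pfaffian is the only symmetric cubic invariant of the adjoint of $SO(6)$. So the assumptions of Section \ref{sec:fp} hold, with
\begin{equation}
N=15\cdot22=330\ ,\qquad r=\frac16\cdot\frac{20}{21}=\frac{10}{63}\ ,\qquad a=\frac{63}{23}\ .
\end{equation}
The right-hand sides in (\ref{sufficient}) are $324\frac23$ and $317\frac{21}{23}$. Hence \emph{there is a real IR stable fixed point at $N=330$}. It has $x\approx5.62$ and $\gamma_\sigma\approx150\,\eps$, so the expansion is useful only for very small $\eps$.

A simple infinite family consists of $N/2$ copies of the $q=3$ Potts tensor, permuted by the symmetry group. It has $r=0$, and (\ref{sufficient}) holds for every even $N\geq380$.

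\section{Operator mixing and full stability}
\label{sec:full}

\subsection{A sufficient condition}

We now admit all cubic operators. Their mixing is controlled by the self-adjoint map $\K_d(B)=\sum_id_iBd_i$ on symmetric $N\times N$ matrices. By (\ref{rdef}), the identity matrix has eigenvalue $1$, and the orthonormal matrices $d_i$ have eigenvalue $r$. Let $\rho\geq0$ be an upper bound for the eigenvalues on the orthogonal complement of these matrices. We will show that \emph{the fixed point of Section \ref{sec:fp} is fully stable if}
\begin{equation}
3\rho<r\leq\tfrac15\ ,\qquad N\geq2000\ .
\label{fullcond}
\end{equation}

In this range $1<a\leq5$, so (\ref{sufficient}) holds, and the fixed point exists with $0<x<6$. We work in units where $g_1=1$, so that $\eps/2=e$, and write $g_3=h$. From (\ref{g3}) and $e=e_1(x)$,
\begin{equation}
w\equiv h^2=\frac{N+22-x(12-x)}{13-12r}\ .
\label{w}
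\end{equation}
It follows that $152<w<(N+22)/10$, and in particular that $\gamma_\sigma>\gamma_\phi$.

The Hessian commutes with $H$, so it preserves the space of invariant couplings and its orthogonal complement. It is positive on the former. With the index $0$ denoting $\sigma$, a tensor in the complement has components
\begin{equation}
t_{000}=0\ ,\qquad t_{00i}=p_i\ ,\qquad t_{0ij}=M_{ij}\ ,\qquad t_{ijk}=X_{ijk}\ ,
\end{equation}
with $\tr M=0$. We define $m_i=\tr(d_iM)$ and $Y_{ij}=\tr(d_iX_j)$.

The rotational zero modes lie in this complement, and adding them to $t$ does not change $Q(t)$. The rotation $\delta\sigma=v_i\phi^i$, $\delta\phi^i=-v_i\sigma$ shifts $\tr X_j$ by $(N+2)v_j$, so we can set $\tr X_j=0$. An $SO(N)$ rotation with generator $\Omega$ shifts only $X$, by a traceless tensor whose inner product with $X$ is $3\,\Omega_{ij}Y_{ji}$. Projecting out these modes makes $Y$ symmetric. Thus we may assume
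\begin{equation}
\tr X_j=0\ ,\qquad Y=Y^T\ ,
\label{gauge}
\end{equation}
and it suffices to prove that $Q>0$ for every such $t\neq0$.

The contractions in (\ref{Q}) are carried out in Appendix \ref{app}. The result is
\begin{align}
Q={}&3\big(w+\gamma_\sigma-\gamma_\phi-x^2-x-1\big)|p|^2-12h\,p\cdot m+\tfrac14\big|(x+2)p+hm\big|^2\nonumber\\
&+(3w-3x-4)|M|^2-3w\langle M,\K_dM\rangle-10h\langle M,Y\rangle\nonumber\\
&+w\Big[r|X|^2+\tfrac12|Y|^2-3\sum_j\langle X_j,\K_dX_j\rangle\Big]\ .
\label{Qblock}
\end{align}
Each $X_j$ is traceless, and its components along the $d_i$ are $Y_{ij}$. Therefore $|Y|\leq|X|$, and
\begin{equation}
\sum_j\langle X_j,\K_dX_j\rangle\leq r|Y|^2+\rho\big(|X|^2-|Y|^2\big)\ .
\end{equation}
The bracket in (\ref{Qblock}) is then at least
\begin{equation}
(r-3\rho)\big(|X|^2-|Y|^2\big)+\big(\tfrac12-2r\big)|Y|^2\ ,
\end{equation}
and $\frac12-2r\geq\frac1{10}$. Similarly, $\langle M,\K_dM\rangle\leq r|M|^2$ and $|m|\leq|M|$. The two cross terms are bounded by
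\begin{equation}
12|h|\,|p|\,|M|\leq w|p|^2+36|M|^2\ ,\qquad 10|h|\,|M|\,|Y|\leq\tfrac{w}{12}|Y|^2+300|M|^2\ .
\end{equation}
Dropping the square in the first line of (\ref{Qblock}), and using $0<x<6$, we arrive at
\begin{equation}
Q\geq(2w-129)|p|^2+\big(\tfrac{12}{5}w-358\big)|M|^2+\tfrac{w}{60}|Y|^2+w(r-3\rho)\big(|X|^2-|Y|^2\big)\ .
\end{equation}
All four coefficients are positive for $w>152$. This proves full stability.

\subsection{A fixed point with Monster symmetry}

The Griess algebra \cite{Griess,Conway} is a real commutative algebra of dimension $196884$, with a positive definite inner product such that $(u|vv')$ is totally symmetric. Its automorphism group is the Monster \cite{Tits}. In the normalization of \cite{Matsuo}, it contains a vector $\omega$ with $\omega v=2v$ for all $v$, and $(\omega|\omega)=12$. The complement $U=\omega^\perp$ is absolutely irreducible, and \cite{Atlas}
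\begin{equation}
\mathrm{Sym}^2U=\mathbf{1}\oplus\mathbf{196883}\oplus\mathbf{842609326}\oplus\mathbf{18538750076}\ .
\label{sym2}
\end{equation}
Thus $U$ has a unique cubic invariant, as required in Section \ref{sec:fp}.

Let $R_v$ denote multiplication by $v$ on the whole algebra. For vectors in $U$, Norton's trace formulae \cite{Norton,Matsuo} read
\begin{align}
\tr R_{v_1}R_{v_2}&=4620\,(v_1|v_2)\ ,\qquad \tr R_{v_1}R_{v_2}R_{v_3}=900\,(v_1|v_2v_3)\ ,\label{norton23}\\
\tr R_{v_1}R_{v_2}R_{v_3}R_{v_4}&=166\,(v_1v_2|v_3v_4)-116\,(v_1v_3|v_2v_4)+166\,(v_1v_4|v_2v_3)\nonumber\\
&\quad+52\big[(v_1|v_2)(v_3|v_4)+(v_1|v_3)(v_2|v_4)+(v_1|v_4)(v_2|v_3)\big]\ .\label{norton4}
\end{align}
In an orthonormal basis beginning with $\omega/\sqrt{12}$,
\begin{equation}
R_0=\frac{\mathbf 1}{\sqrt3}\ ,\qquad
R_v=\begin{pmatrix}0&v^T/\sqrt3\\ v/\sqrt3&\hat d_v\end{pmatrix}\ ,
\label{blocks}
\end{equation}
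where $\hat d$ is the unnormalized invariant on $U$. Equations (\ref{norton23}) give $\tr(\hat d_i\hat d_j)=(4620-\frac23)\delta_{ij}$ and $\tr(\hat d_i\hat d_j\hat d_k)=899\,\hat d_{ijk}$. Hence
\begin{equation}
r=\frac{2697}{13858}\approx0.1946\ .
\end{equation}

To find $\rho$, let $B$ be a symmetric matrix on $U$ that is orthogonal to the identity and to all the $\hat d_i$. Then $\tr(R_EB)=0$ for every basis vector $E$. By (\ref{blocks}), the map $\K_R(B)=\sum_ER_EBR_E$ acts on such matrices as $\K_{\hat d}+\frac13$. The total symmetry of the structure constants gives $(\K_R^2B)_{ij}=\tr(R_iR_kR_lR_j)B_{kl}$. In (\ref{norton4}), the first two terms then yield multiples of $\K_RB$, the third vanishes, and the bracket yields $2B$. We obtain
\begin{equation}
\K_R^2=50\,\K_R+104\ ,
\end{equation}
so the eigenvalues are $52$ and $-2$. After normalization, the remaining eigenvalues of $\K_d$ are $155/13858$ and $-7/13858$.

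As a check, the trace of $\K_d$ on symmetric matrices must be $\frac12\sum_i\tr d_i^2=N/2$. With the multiplicities in (\ref{sym2}), one indeed has
\begin{equation}
13858+2697\cdot196883+155\cdot842609326-7\cdot18538750076=6929\cdot196883\ .
\end{equation}

We may therefore take $\rho=155/13858$, and (\ref{fullcond}) is satisfied. \emph{The cubic theory of $196884$ scalars has a real, fully stable fixed point with Monster symmetry.} Solving (\ref{P}) with $a=6929/1535$ gives $x\approx4.086$ and
\begin{equation}
\Delta_\phi\approx2+0.254\,\eps\ ,\qquad \Delta_\sigma\approx2+7.54\,\eps\ .
\end{equation}
The $O(n)$ orbit of this point is a non-degenerate local minimum of $A$. It therefore attracts an open set of cubic couplings, which need not have any symmetry.

\section{A lower bound on the number of fields}
\label{sec:bound}

We now return to a general real fixed point $g$ of (\ref{beta}).

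\subsection{Stability requires a Hubbard-Stratonovich field}

Suppose that $Q\geq0$. If the theory is a sum of decoupled sectors, each sector also has $Q\geq0$. None of them is free, since a free sector has $Q=-\frac\eps2|t|^2$. So we may assume that $g\neq0$ does not decouple. We will show that \emph{there is an eigenvector $\sigma$ of $\gamma$ for which $g_\sigma$ is positive definite}.

Consider the self-adjoint operator
\begin{equation}
\Lambda(B)=\K(B)-\gamma B-B\gamma
\end{equation}
on symmetric $n\times n$ matrices, and let $\kappa$ be its largest eigenvalue. The fixed point equation is equivalent to
\begin{equation}
\Lambda(g_v)=g_{(\gamma-\eps/2)v}\qquad\text{for all }v\ .
\label{eom}
\end{equation}
The map $v\mapsto g_v$ is injective, because its kernel would consist of free fields. Hence the matrix $D=\kappa+\frac\eps2-\gamma$ is positive semidefinite.

The first step is the Perron-Frobenius argument for positive maps \cite{EH}, which we spell out. Let $B=B_+-B_-$ be an eigenvector with eigenvalue $\kappa$, where $B_\pm\geq0$ and $B_+B_-=0$. Then $\langle B_+,\Lambda B_-\rangle=\langle B_+,\K B_-\rangle\geq0$. So $B_++B_-$ also maximizes the Rayleigh quotient, and both $B_\pm$ lie in the top eigenspace. If $B_+v=0$, then
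\begin{equation}
0=v^T\Lambda(B_+)v=\sum_E(g_Ev)^TB_+(g_Ev)\ ,
\end{equation}
so $\ker B_+$ is invariant under every $g_E$. A proper non-zero invariant subspace would be a decoupled sector. Thus $B_+$ is zero or positive definite, and the same holds for $B_-$. Two definite matrices cannot be orthogonal, so $\kappa$ is a simple eigenvalue, with an eigenvector $M>0$.

By (\ref{eom}), $\Lambda$ preserves the span of the $g_E$ and its orthogonal complement. There are therefore two cases. If $M=g_\sigma$ for some $\sigma$, then (\ref{eom}) gives $\gamma\sigma=(\kappa+\frac\eps2)\sigma$, and we are done. Otherwise,
\begin{equation}
\tr(g_EM)=0\qquad\text{for all }E\ .
\label{perp}
\end{equation}
We now show that (\ref{perp}) contradicts $Q\geq0$.

Take $t^v_{IJL}=v_IM_{JL}+v_JM_{IL}+v_LM_{IJ}$. The operator in (\ref{Q}) commutes with permutations of the indices, so we may apply it to $v\otimes M$ and multiply by $3$. The result of applying it is $-(Dv)\otimes M-(\K_{12}+\K_{13})(v\otimes M)$. Also, (\ref{perp}) gives $Z=g_vM+Mg_v$. Therefore
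\begin{align}
Q(t^v)={}&-3\,(v^TDv)\tr M^2-6\,v^TM^2Dv+\tfrac12|g_vM+Mg_v|^2\nonumber\\
&-6\Big[\sum_E(v^Tg_Ev)\tr(g_EM^2)+\tr(g_v^2M^2)+\tr(Mg_vg_{Mv})\Big]\ .
\label{test}
\end{align}
We sum this over the columns $v$ of $M^{1/2}$, so that $\sum_vvv^T=M$. The first term in the bracket, whose sign is not otherwise controlled, drops out by (\ref{perp}). Each of the other two sums to $\tr\big(M^2\K(M)\big)$. Using $\frac12|g_vM+Mg_v|^2\leq2\tr(g_v^2M^2)$, we find
\begin{equation}
\sum_vQ(t^v)\leq-3\tr(DM)\tr M^2-6\tr(DM^3)-10\tr\big(M^2\K(M)\big)\ .
\end{equation}
The right-hand side is strictly negative, since $M>0$, $D\geq0$, and $\K(M)$ is positive semidefinite and non-zero. This is the required contradiction.

Since $M$ is unique up to scale, $\sigma$ is a singlet of the whole symmetry group of $g$. In particular, a real fixed point with $n>1$ whose fields form an irreducible representation always has a relevant cubic coupling. For the two-field fixed point with $S_3$ symmetry, one has $M=\mathbf 1$ and $\gamma=\eps/6$. Then (\ref{test}) gives $Q/|t^v|^2=-11\eps/3$, in agreement with the eigenvalue found in \cite{OS}.

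\subsection{Counting the fields}

Consider any real fixed point with $n=N+1$ fields, stable or not. Suppose that $\gamma$ has a unit eigenvector $\sigma$ with $g_\sigma\geq0$ and $g_\sigma\neq0$. This includes the fixed point of \cite{FGK} and those of Sections \ref{sec:finite} and \ref{sec:full}. The $\sigma\sigma\sigma$ component of $\beta=0$ reads
\begin{equation}
\tr g_\sigma^3=\big(\tfrac14\tr g_\sigma^2-\tfrac\eps2\big)\,g_{\sigma\sigma\sigma}\ .
\end{equation}
Let the eigenvalues of $g_\sigma$ be $\mu,\mu y_1,\ldots,\mu y_N$, with $0\leq y_j\leq1$. The left-hand side is positive, so $0<g_{\sigma\sigma\sigma}\leq\mu$. Hence $\tr g_\sigma^3<\frac\mu4\tr g_\sigma^2$, or
\begin{equation}
\frac34<\sum_{j=1}^N\Big(\frac{y_j^2}{4}-y_j^3\Big)\leq\frac{N}{432}\ ,
\end{equation}
where the maximum of each term is attained at $y_j=1/6$. We conclude that
\begin{equation}
N\geq325\ .
\end{equation}
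This bound matches the corner of the region (\ref{sufficient}). Together with the example at $N=330$, it establishes (\ref{window}).

Combining the two parts of this section, \emph{every real fixed point with fewer than $326$ fields has a relevant cubic coupling}. The smallest fully stable real fixed point thus has between $326$ and $196884$ fields. We have not determined where in this range it lies.

\appendix

\section{Some useful contractions}
\label{app}

Here we derive (\ref{Qblock}). In units where $g_1=1$, the coupling matrices and the perturbation are
\begin{equation}
g_0=\begin{pmatrix}x&0\\0&\mathbf 1\end{pmatrix},\quad
g_v=\begin{pmatrix}0&v^T\\ v&h\,d_v\end{pmatrix},\quad
t_0=\begin{pmatrix}0&p^T\\ p&M\end{pmatrix},\quad
t_j=\begin{pmatrix}p_j&M_j^T\\ M_j&X_j\end{pmatrix},
\end{equation}
where $v\in\mathbb R^N$ and $M_j$ is the $j$-th column of $M$. For a symmetric matrix $B=\big(\begin{smallmatrix}b&c^T\\ c&C\end{smallmatrix}\big)$, block multiplication gives
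\begin{equation}
\langle B,\K B\rangle=x^2b^2+2b\tr C+2(x+1)|c|^2+4h\,c_i\tr(d_iC)+|C|^2+w\langle C,\K_dC\rangle\ .
\end{equation}
The three $\K$ terms in (\ref{Q}) are equal, and together contribute $-3\sum_I\langle t_I,\K t_I\rangle$. Using $\tr X_j=0$, we have
\begin{align}
\sum_I\langle t_I,\K t_I\rangle={}&(x^2+2x+2)|p|^2+4h\,p\cdot m+(2x+3)|M|^2+w\langle M,\K_dM\rangle\nonumber\\
&+4h\langle M,Y\rangle+|X|^2+w\sum_j\langle X_j,\K_dX_j\rangle\ .
\end{align}
The terms in (\ref{Q}) containing $\eps$ and $\gamma$ contribute
\begin{equation}
3(2\gamma_\sigma+\gamma_\phi-e)|p|^2+3(\gamma_\sigma+2\gamma_\phi-e)|M|^2+(3\gamma_\phi-e)|X|^2\ ,
\end{equation}
and the equations $\beta_1=\beta_3=0$ give
\begin{equation}
\gamma_\sigma+2\gamma_\phi-e=1+x+w\ ,\qquad 3\gamma_\phi-e=3+rw\ .
\end{equation}
Finally, with $\tr M=0$ and (\ref{gauge}),
\begin{equation}
Z_{00}=0\ ,\qquad Z_{0i}=\tfrac12\big[(x+2)p_i+hm_i\big]\ ,\qquad Z_{ij}=2M_{ij}+hY_{ij}\ .
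\end{equation}
Adding these contributions yields (\ref{Qblock}).

\end{document}
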